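# Exact limits on the indistinguishability of Raman photons generated via pulsed excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expression for the Hong-Ou-Mandel visibility $V$ of Raman photons from a three-level emitter driven by an arbitrary laser pulse. It determines $V$ from photon-counting data of a single emitter, and it turns the observed correlation between $V$ and the mean number of back-decays into rigorous two-sided bounds. It also solves the trade-off between yield and indistinguishability. For a Raman branching fraction $b$, the supremum of the photon generation probability over all pulses is $b/[1-\sqrt{(1-b)(1-V)}]$. A weak pedestal followed by a short $\pi$-pulse approaches this limit. Short time-symmetric $\pi$-pulses give at least three times the smallest possible value of $1-V$.

---

Heralded entanglement of remote atoms relies on Hong-Ou-Mandel (HOM) interference between the photons they emit [1–3]. A convenient source of such photons is spontaneous Raman scattering, which ends in an undriven state and therefore delivers at most one photon. Before that photon is emitted, however, the atom may decay to its initial state and be excited again. These back-decays raise the photon yield, but they leave the photon in a mixture of wave packets with different starting times [4–6].

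Closed expressions for the resulting visibility are known for slow, weak driving that empties the initial state [5,7]. For faster driving, the problem has been studied experimentally and numerically. Tanji *et al.* found in simulations of cavity-based sources that asymmetric pulses can improve the trade-off between rate and fidelity [8]. Baumgart *et al.* measured the mean number of back-decays $\langle N\rangle$ for $^{40}$Ca$^+$ ions and observed that it correlates with the HOM visibility $V$ [9]. In a subsequent numerical study, Baumgart, Bergerhoff, and Eschner optimized the yield over the length and area of Gaussian pulses [10]. For these pulses and $\langle N\rangle\le0.1$, they report the approximate bounds

$$1-0.643\,\langle N\rangle\;\lesssim\; V\;\lesssim\;1-1.23\,\langle N\rangle^{1.75}. \tag{1}$$

These studies leave open which relations hold for every pulse, and how much can be gained by leaving a given family of pulse shapes.

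In this work, we answer both questions analytically within the three-level model of Ref. [10], allowing any amplitude, phase, and detuning of the drive. We express $V$ exactly through the back-decay statistics, bound it in terms of $\langle N\rangle$, and determine the largest yield compatible with a given visibility. Numerical values for $^{40}$Ca$^+$ are evaluations of closed formulas.

## I. Setup

The emitter has a ground state $|g\rangle$, an excited state $|e\rangle$, and a final state $|f\rangle$. The excited state decays to $|g\rangle$ at rate $\Gamma_1>0$ and to $|f\rangle$ at rate $\Gamma_2>0$. We measure time in units of $1/\Gamma$, with $\Gamma=\Gamma_1+\Gamma_2$, and write

$$a=\Gamma_1/\Gamma,\qquad b=\Gamma_2/\Gamma=1-a .$$

For the $\mathrm S_{1/2}\to\mathrm P_{3/2}\to\mathrm D$ transition of $^{40}$Ca$^+$, the decay constants used in Ref. [10] give $a=0.9347$ and $b=0.0653$. About 90% of the Raman photons are emitted at 854 nm.

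With $\Pi_g=|g\rangle\langle g|$, $\Pi_e=|e\rangle\langle e|$, and $\hbar=1$, the Hamiltonian is

$$H(t)=\Delta(t)\Pi_e+\tfrac12\big[\Omega(t)|e\rangle\langle g|+\text{h.c.}\big].$$

A *pulse* is any choice of bounded, piecewise continuous functions $\Omega(t)\in\mathbb C$ and $\Delta(t)\in\mathbb R$ such that $\Omega$ is nontrivial and vanishes outside a finite interval $[0,T]$. Chirped pulses and sequences of sub-pulses are included.

The block $\rho$ of the density matrix on the span of $|g\rangle$ and $|e\rangle$ starts in $\Pi_g$ and obeys

$$\dot\rho=L\rho+\rho L^\dagger+a\rho_{ee}\Pi_g,\qquad L=-iH-\tfrac12\Pi_e . \tag{2}$$

We define

$$I(t)=\rho_{ee}(t),\qquad x(t)=\int_0^tI(s)\,ds,\qquad m=x(\infty).$$

Then $\operatorname{tr}\rho(t)=1-bx(t)$, and the probability of generating a Raman photon is $P=bm<1$.

Let $K(t,s)$ be the propagator generated by $L$, and let $A(t,s)=\langle e|K(t,s)|g\rangle$, with $A=0$ for $t<s$. Variation of constants in Eq. (2) gives the usual decomposition according to the last back-decay [6,7]:

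$$\rho(t)=K(t,s)\rho(s)K^\dagger(t,s)+a\int_s^t I(r)\,K(t,r)\Pi_gK^\dagger(t,r)\,dr . \tag{3}$$

By the quantum regression theorem, the first-order coherence of the Raman photon is, up to the factor $b$,

$$G(t,s)=\langle e|K(t,s)\rho(s)|e\rangle\qquad(t\ge s).$$

For two independent, identical emitters and a coincidence window containing the whole photon, the visibility is the purity of the photon [11,12]:

$$V=\frac{2}{m^2}\iint_{s<t}|G(t,s)|^2\,ds\,dt . \tag{4}$$

For well-separated excitation attempts, this is the ideal value of the quantity $V(T_{\rm rep})$ measured in Ref. [9].

## II. Back-decay and photon statistics

An emitter placed in $|g\rangle$ at time $s$ decays at least once afterwards with probability

$$q(s)=\int_s^\infty|A(t,s)|^2dt\;\le\;1 .$$

Since $\frac{d}{dt}\|K(t,s)|g\rangle\|^2=-|A(t,s)|^2$, we have $q(s)=1-|K_{gg}(T,s)|^2$ for $s\le T$. For later times, $q=0$.

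Integrating the $ee$ element of Eq. (3) with $s=0$ gives $m=q(0)+a\int qI\,dt$. The first term counts Raman photons with no preceding back-decay. Their fraction $P_0$ therefore satisfies

$$P_0=\frac{q(0)}{m}\le\frac bP,\qquad 1-P_0=\frac am\int_0^\infty qI\,dt . \tag{5}$$

Clearly also $1-P_0\le\langle N\rangle$.

The function $q$ can be obtained from photon counting. The normalized arrival-time density of the Raman photon is $p(t)=I(t)/m$. Let $I(t|s)$ be the excited population at time $t$ for an emitter placed in $|g\rangle$ at time $s$, with further back-decays allowed. The density of back-decays at $s$ and Raman emissions at $t>s$, per Raman photon, is

$$c(s,t)=a\,p(s)\,I(t|s),\qquad \langle N\rangle=\iint_{s<t}c(s,t)\,ds\,dt .$$

This is the cross-correlation recorded in Ref. [9], resolved in both detection times.

The decomposition (3), applied to the emitter restarted at $s$, gives

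$$\int_s^\infty I(t|s)\,dt=q(s)+a\int_s^\infty I(t|s)\,q(t)\,dt .$$

With $u=aq$, this becomes

$$p(s)\,u(s)=\int_s^\infty c(s,t)\,[1-u(t)]\,dt . \tag{6}$$

Equation (6) is a Volterra equation of the second kind with bounded kernel $c/p\le1$, and $u$ vanishes after the pulse. It therefore determines $u$ uniquely wherever $p>0$.

The last ingredient is a property of the $2\times2$ evolution. For any Hermitian solution $X$ of Eq. (2), Jacobi's formula and $\operatorname{tr}(L+L^\dagger)=-1$ give

$$\frac{d}{dt}\det X=-\det X+aX_{ee}^2 . \tag{7}$$

The drive has dropped out of this equation. In particular,

$$\det\rho(t)=a\int_0^te^{-(t-s)}I(s)^2\,ds . \tag{8}$$

Because $I(t)=0$ implies $\det\rho(t)=0$, Eq. (8) also shows that $p$ can vanish only on an initial interval, before the emitter is first excited.

## III. Hong-Ou-Mandel interference

Comparing matrix elements shows that $\rho\Pi_e\rho=\rho_{ee}\,\rho-(\det\rho)\,\Pi_g$. Hence, for $s<t$,

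$$|G(t,s)|^2=I(s)\,\langle e|K(t,s)\rho(s)K^\dagger(t,s)|e\rangle-\det\rho(s)\,|A(t,s)|^2 . \tag{9}$$

Subtracting this from $I(s)$ times the $ee$ element of Eq. (3) leaves

$$I(s)I(t)-|G(t,s)|^2=aI(s)\int_s^tI(r)|A(t,r)|^2dr+\det\rho(s)\,|A(t,s)|^2 .$$

We integrate over $s<t$. The left side gives $m^2(1-V)/2$, and on the right the integrals over $t$ give $q(r)$ and $q(s)$. Inserting Eq. (8) and renaming variables yields the central identity

$$\boxed{\,1-V=\frac{2a}{m^2}\iint_{s<t}q(t)\,I(s)\Big[I(t)+e^{-(t-s)}I(s)\Big]ds\,dt\,} \tag{10}$$

which holds for every pulse.

In terms of measured quantities, and with $\Gamma$ restored, it reads

$$1-V=2\iint_{s<t}u(t)\,p(s)\Big[p(t)+e^{-\Gamma(t-s)}p(s)\Big]ds\,dt . \tag{11}$$

By Eqs. (6) and (11), the histograms $p$ and $c$ of one emitter, together with its lifetime, determine the two-emitter visibility exactly. Neither the pulse shape nor its phase, chirp, or detuning has to be known.

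As a check, suppose the drive stays on until the emitter is in $|f\rangle$, so that $q\equiv1$. Then $V=b-(2a/\Gamma)\int p^2dt$. For slow driving, this reduces to the known value $V=b$ [5,7].

Next, Eq. (5) gives

$$\frac{(1-P_0)^2}{a}=\frac{2a}{m^2}\iint_{s<t}q(s)q(t)I(s)I(t)\,ds\,dt .$$

Subtracting this from Eq. (10), we obtain

$$1-V=\frac{(1-P_0)^2}{a}+R, \tag{12}$$

$$R=\frac{2a}{m^2}\iint_{s<t}q(t)I(s)\Big[\big(1-q(s)\big)I(t)+e^{-(t-s)}I(s)\Big]ds\,dt\;\ge0 . \tag{13}$$

This bounds $V$ from above.

For a lower bound, Eq. (3) shows that the Hermitian kernel $G$ is

$$G(t,s)=A(t,0)A^*(s,0)+a\int_0^\infty I(r)A(t,r)A^*(s,r)\,dr .$$

It is the sum of a rank-one positive operator with trace $q(0)$ and another positive operator. Thus $m^2V=\operatorname{tr}G^2\ge q(0)^2$, and altogether

$$P_0^2\;\le\;V\;\le\;1-\frac{(1-P_0)^2}{a}. \tag{14}$$

The lower bound combines with $P_0\ge1-\langle N\rangle$. Converting the upper bound requires control of multiple back-decays, which is provided in Appendix A. The result, valid for every pulse, is

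$$\boxed{\,\big[\max(1-\langle N\rangle,0)\big]^2\;\le\;V\;\le\;1-\frac{a\,\langle N\rangle^2}{(a+\langle N\rangle)^2}\,} \tag{15}$$

These bounds leave little room for improvement:

- In Eq. (14), the upper bound is approached for every $P_0\in(b,1)$ (Appendix B).
- For every $\langle N\rangle\in(0,a/b)$, the supremum of $V$ is at least $1-\langle N\rangle^2/a$ (Appendix B). The upper bound in Eq. (15) is therefore exact through second order in $\langle N\rangle$.
- For $0<\langle N\rangle\le a/(1+a)$, every point of the curve $V=(1-\langle N\rangle)^2$ is a limit of attainable points (Appendix C). For $^{40}$Ca$^+$, this range extends to $0.48$, close to the value $0.5$ below which all data of Ref. [9] lie.

For example, at $\langle N\rangle=0.1$, Eq. (1) gives $0.936\lesssim V\lesssim0.978$. Over all pulses, $V$ comes arbitrarily close to $0.81$, and its supremum lies between $0.989$ and $0.992$. Both limits in Eq. (1) are thus specific to the pulse family used there.

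## IV. Optimal excitation pulses

For $P\ge b$, Eq. (5) gives $1-P_0\ge1-b/P\ge0$. Equation (14) then implies $V\le V_{\max}(P)$, where

$$\boxed{\,V_{\max}(P)=\begin{cases}1,&0<P\le b,\\[1mm] 1-\dfrac1a\Big(1-\dfrac bP\Big)^2,&b\le P<1.\end{cases}} \tag{16}$$

Appendix B proves that $V_{\max}(P)$ is the supremum of $V$ over all pulses with success probability $P$. Equivalently, for a target visibility $V\in(b,1)$, the supremum of the success probability is

$$P_{\max}(V)=\frac{b}{1-\sqrt{a(1-V)}} . \tag{17}$$

The gain over an instantaneous $\pi$-pulse thus grows as the square root of the accepted loss in visibility. Table I lists values for $^{40}$Ca$^+$.

| $V$ | $\to1$ | 0.99 | 0.95 | 0.90 | 0.80 | 0.50 |
|---|---|---|---|---|---|---|
| $P_{\max}$ (%) | 6.5 | 7.2 | 8.3 | 9.4 | 11.5 | 20.6 |
| of which at 854 nm (%) | 5.9 | 6.5 | 7.5 | 8.5 | 10.3 | 18.6 |

*Table I. Limit on the photon generation probability per attempt for $^{40}$Ca$^+$, from Eq. (17).*

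The remainder $R$ in Eq. (13) identifies the optimal pulse. Its first term is small if every back-decay during the pulse is followed by another excitation, so that $q\approx1$. Its second term is small if the excited population remains low until just before the pulse ends. Both conditions are met by a long, weak pedestal followed by a short $\pi$-pulse.

Specifically, let the pedestal have Rabi frequency $\omega\le1/2$, and let the final pulse have length $T_1$ and the area specified in Appendix B. Then

$$R\le4(\omega^2+T_1^2). \tag{18}$$

The length of the pedestal selects the point on the trade-off curve.

Conventional pulses stay a finite factor away from the optimum even when they are very short. Take any resonant $\pi$-pulse with a time-symmetric envelope, such as a symmetrically truncated Gaussian, and compress it at fixed shape and area. Appendix D shows that

$$\lim_{T\to0}\frac{1-V}{1-V_{\max}(P)}\;\ge\;3 . \tag{19}$$

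For a rectangular pulse, the limit is $16(1-8/\pi^2)\approx3.03$. In this regime, the pedestal scheme reduces $1-V$ at least threefold at equal yield. At equal visibility, it increases the excess yield $P-b$ by a factor of at least $\sqrt3$.

## V. Summary and Discussion

The correlation between back-decays and two-photon interference found in Ref. [9] follows from the exact identity (10). The single number $\langle N\rangle$ confines the visibility to the interval (15), while the time-resolved single-emitter data fix it completely. The same identity gives the global optimum (17) of the trade-off that was optimized over Gaussian pulses in Ref. [10]. The asymmetry of the optimal pulse is in line with the numerical observation of Ref. [8] for cavities.

The limit (16) cannot be exceeded by time gates, by classical laser noise, or by driving the two emitters with different pulses (Appendix E). It also gives the optimum for trains of identical, well-separated attempts with coincidences accepted within one attempt. For such trains, the probability that both emitters deliver their photon in the same attempt is $P/(2-P)$ [10], which increases with $P$.

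The optimum is a supremum, approached as the final pulse becomes short compared with the lifetime. We have not determined the best pulse under a peak-power constraint. Spectral filtering is not covered by Eq. (16). For coincidence windows shorter than the photon, Appendix E bounds the possible gain by a factor of $2-b$ but does not give the exact optimum. Finally, Eqs. (10)–(15) describe the loss of visibility caused by back-decays, so technical imperfections such as polarization mismatch must be accounted for separately.

## Appendix A: Upper bound in terms of the mean number of back-decays

We first show that, for $t\ge s$,

$$I(t|s)\le\frac{2}{1-P}\Big[I(t)+e^{-(t-s)}I(s)\Big]. \tag{A1}$$

Let $\sigma$ solve Eq. (2) with $\sigma(s)=\Pi_g$, so that $\sigma_{ee}(t)=I(t|s)$. Set $\lambda=2/(1-P)$ and $X=\sigma-\lambda\rho$. Then $X$ is a Hermitian solution of Eq. (2), and

$$\det X(s)=\lambda^2\det\rho(s)-\lambda I(s)\ge-\lambda I(s).$$

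Equation (7) therefore gives $\det X(t)\ge-\lambda e^{-(t-s)}I(s)$.

Since $\operatorname{tr}\sigma\le1$ and $\operatorname{tr}\rho\ge1-P$, we have $\operatorname{tr}X\le-1$. If $X_{ee}(t)>0$, then $X_{gg}(t)\le-1$, and hence $\det X\le X_{ee}X_{gg}\le-X_{ee}$. In either case $X_{ee}(t)\le\lambda e^{-(t-s)}I(s)$, which is Eq. (A1).

Integrating Eq. (6) over $s$ and using Eq. (5) gives

$$\langle N\rangle=1-P_0+\frac{a^2}{m}\iint_{s<t}q(t)\,I(s)\,I(t|s)\,ds\,dt .$$

Inserting Eq. (A1) produces the integral in Eq. (10), so that

$$\langle N\rangle\le1-P_0+\frac{m\,\varepsilon^2}{1-P},\qquad \varepsilon=\sqrt{a(1-V)} .$$

By Eq. (14), $1-P_0\le\varepsilon$. Moreover,

$$\frac{1-P}{m}=\frac1m-b\ge P_0-b\ge a-\varepsilon .$$

If $\varepsilon<a$, it follows that

$$\langle N\rangle\le\varepsilon+\frac{\varepsilon^2}{a-\varepsilon}=\frac{a\varepsilon}{a-\varepsilon},$$

or $\varepsilon\ge a\langle N\rangle/(a+\langle N\rangle)$. The last inequality holds trivially if $\varepsilon\ge a$. Squaring it gives the upper bound in Eq. (15).

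## Appendix B: Pulses approaching the upper bounds

Take $\Delta=0$, with $\Omega=\omega\in(0,1/2]$ on $[0,T_0]$ and $\Omega=\Omega_1>1/2$ on $(T_0,T]$, where $T=T_0+T_1$. For the second step,

$$K_{gg}(T,T_0)=e^{-T_1/4}\Big[\cos\nu T_1+\frac{\sin\nu T_1}{4\nu}\Big],\qquad \nu=\tfrac14\sqrt{4\Omega_1^2-1}.$$

We choose $T_1$ as the first zero of this expression. Then $T_1<\pi/\nu$, and $\Omega_1T_1\to\pi$ as $\Omega_1\to\infty$.

During the pedestal, $\partial_tA=-A/2-i\omega K_{gg}/2$ and $|K_{gg}|\le1$, so $|A(t,s)|\le\omega$. The equation for $\rho_{eg}$ likewise gives $|\rho_{eg}|\le\omega$. Then $\dot I\le-I+\omega|\rho_{eg}|$ gives $I\le\omega^2$. By the choice of $T_1$, we have $K_{gg}(T,s)=K_{ge}(T,T_0)A(T_0,s)$ for $s\le T_0$. Thus

$$I(s)\le\omega^2,\qquad 1-q(s)\le\omega^2\qquad(0\le s\le T_0).$$

In the integral of Eq. (13), times $s\le T_0$ therefore contribute at most $\omega^2m^2/2+\omega^2m$. The remaining region is $T_0<s<t<T$, where the integrand is at most 2, and it contributes at most $T_1^2$. Since $m\ge q(0)\ge3/4$,

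$$R\le a\Big[\omega^2\Big(1+\frac2m\Big)+\frac{2T_1^2}{m^2}\Big]\le4(\omega^2+T_1^2),$$

which is Eq. (18). In addition,

$$0\le\frac bP-P_0=\frac{1-q(0)}{m}\le\frac43\,\omega^2 . \tag{B1}$$

Both estimates are uniform in $T_0$.

The quantities $P$, $P_0$, and $\langle N\rangle$ depend continuously on $T_0$. At $T_0=0$, they equal $b+O(T_1)$, $1-O(T_1)$, and $O(T_1)$. As $T_0\to\infty$, the pedestal pumps the emitter into $|f\rangle$. The number of back-decays then becomes geometrically distributed, and the three quantities tend to $1$, $b$, and $a/b$.

For small $T_1$, we can therefore choose $T_0$ to realize any prescribed $P\in(b,1)$, $P_0\in(b,1)$, or $\langle N\rangle\in(0,a/b)$. Now let $\omega,T_1\to0$ while keeping the prescribed quantity fixed. Equations (12), (18), and (B1) give, respectively,

$$V\to V_{\max}(P),\qquad V\to1-\frac{(1-P_0)^2}{a},\qquad \liminf V\ge1-\frac{\langle N\rangle^2}{a}.$$

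The last statement uses $1-P_0\le\langle N\rangle$.

For $P\le b$, omit the pedestal and reduce the amplitude of the final pulse until $m=P/b$. This is possible by continuity, because $m\ge q(0)=1$ at full amplitude. Equation (10) then gives $1-V\le2aT_1^2/m^2\to0$.

## Appendix C: Pulses approaching the lower bounds

We use instantaneous rotations as limits of short resonant rectangular pulses. In this limit the propagators converge for almost all times, and $P_0$, $\langle N\rangle$, and $V$ converge by dominated convergence.

Apply $M$ pairs of $\pi$-rotations, the $j$th pair at times $jD$ and $jD+\delta$. At time $(M+1)D$, apply a weak rotation with excitation probability $\kappa M\delta$, where $\kappa\ge0$. We expand to first order in $\delta$ at fixed $M$, $D$, and $\kappa$.

Without a decay, each pair holds the emitter in $|e\rangle$ for a time $\delta$ and returns it to $|g\rangle$. Hence $q(0)=M(1+\kappa)\delta+O(\delta^2)$.

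A back-decay within pair $j$ has probability $a\delta+O(\delta^2)$. The second rotation of that pair then excites the emitter completely. To leading order, the next photon occupies a normalized mode $\phi_j$ with $|\phi_j(t)|=e^{-(t-jD)/2}$ for $t>jD$. Every other history containing a back-decay and a Raman photon has probability $O(\delta^2)$. Therefore, in trace norm,

$$G/\delta=M(1+\kappa)|\psi\rangle\langle\psi|+a\sum_{j=1}^M|\phi_j\rangle\langle\phi_j|+o(1),$$

where $\psi$ is the normalized mode emitted without back-decay.

The mode $\psi$ is supported on the $M$ intervals of length $\delta$ and on times after the weak rotation. Its overlaps with the $\phi_j$ are $O(\sqrt\delta)+O(e^{-D/2})$. The overlaps between different $\phi_j$ are $O(e^{-D/2})$. Taking $\delta\to0$ and then $D\to\infty$ gives

$$\langle N\rangle\to n=\frac{a}{1+\kappa+a},\qquad P_0\to1-n,\qquad V\to(1-n)^2+\frac{n^2}{M}.$$

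The parameter $\kappa$ selects any $n\in(0,a/(1+a)]$. Letting $M\to\infty$ reaches the lower bounds in Eqs. (14) and (15).

## Appendix D: Short time-symmetric π-pulses

Let $\Omega(t)=\Omega(T-t)\ge0$ have a fixed shape and area $\pi$, and let $\theta(t)=\int_0^t\Omega\,dt'$. During the pulse, damping changes the propagator by $O(T)$. Up to such corrections, $I$ and $q$ equal

$$I_0=\sin^2(\theta/2),\qquad q_0=\cos^2(\theta/2),$$

which satisfy $I_0(T-t)=q_0(t)=1-I_0(t)$. Also, $K_{gg}(T,0)=O(T)$ implies $q(0)=1-O(T^2)$.

Define

$$J=\int_0^TI_0q_0\,dt,\qquad Z=\iint_{0<s<t<T}I_0(s)q_0(t)\,ds\,dt .$$

Then $m-1=aJ+O(T^2)$, so $1-V_{\max}(P)=aJ^2+O(T^3)$.

To leading order, the integrand of Eq. (10) is $I_0(s)q_0(t)[I_0(s)+I_0(t)]$. The substitution $(s,t)\to(T-t,T-s)$ turns it into $I_0(s)q_0(t)[q_0(s)+q_0(t)]$. Averaging the two forms gives $1-V=2aZ+O(T^3)$. The limit in Eq. (19) is thus $2Z/J^2$.

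To bound this ratio, introduce

$$\xi(t)=\int_0^tI_0\,dt',\qquad \eta(t)=\int_t^Tq_0\,dt',\qquad r=\sqrt\xi+\sqrt\eta,\qquad \alpha=\frac{\sqrt\xi}{r}.$$

The function $\alpha$ is nondecreasing and runs from 0 to 1. Direct substitution gives

$$(\eta I_0+\xi q_0)\,dt=\eta\,d\xi-\xi\,d\eta=2r^4\alpha(1-\alpha)\,d\alpha .$$

The integral of the left side is $2Z$, so $Z=\int r^4\alpha(1-\alpha)\,d\alpha$.

Next, $(\alpha-I_0)^2\ge0$ is equivalent to

$$I_0q_0\le\alpha^2q_0+(1-\alpha)^2I_0=\frac{\xi q_0+\eta I_0}{r^2}.$$

Integrating and applying the Cauchy–Schwarz inequality,

$$J\le2\int r^2\alpha(1-\alpha)\,d\alpha\le2\Big[Z\int_0^1\alpha(1-\alpha)\,d\alpha\Big]^{1/2}=2\sqrt{Z/6}.$$

Hence $2Z/J^2\ge3$. For a rectangular pulse, $J=T/8$ and $Z=T^2(1/8-1/\pi^2)$, which gives the value quoted in Sec. IV.

## Appendix E: Noise, gating, unequal pulses, and coincidence windows

*Noise and time gates.* Let $\Omega$ and $\Delta$ fluctuate as classical random processes, independently for the two emitters. White frequency noise reproduces pure dephasing. For each realization, Eq. (9) gives $|G(t,s)|^2\le I(s)\,v(t,s)$, where

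$$v(t,s)=\langle e|K(t,s)\rho(s)K^\dagger(t,s)|e\rangle,\qquad \int_s^\infty v\,dt\le\operatorname{tr}\rho(s).$$

By the Cauchy–Schwarz inequality, the same relations hold for the noise-averaged quantities. Therefore

$$\int_s^\infty|G(t,s)|^2dt\le I(s)\,[1-bx(s)]. \tag{E1}$$

Now pass each photon through a gate with transmission $h(t)\in[0,1]$. Define $x_h(t)=\int_0^thI\,dt'\le x(t)$ and $m_h=x_h(\infty)$, so that the transmitted probability is $bm_h$. There is nothing to prove for $m_h\le1$.

For $m_h>1$, choose $t_0$ such that $x_h(t_0)=y=(m_h-1)/a$. This is possible because $bm_h<1$ implies $y<m_h$. Using Eq. (E1) for $s<t_0$ and $|G(t,s)|^2\le I(s)I(t)$ for $s>t_0$, we find

$$m_h^2V=2\iint_{s<t}h(s)h(t)|G|^2ds\,dt\le2y-by^2+(m_h-y)^2=m_h^2-\frac{(m_h-1)^2}{a}.$$

This is Eq. (16) with $P$ replaced by the transmitted probability.

*Unequal pulses.* Let two emitters with the same $b$ produce normalized photon states $\varrho_1,\varrho_2$ with probabilities $P^{(1)},P^{(2)}$. Their visibility obeys

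$$\operatorname{tr}\varrho_1\varrho_2\le\big[V_{\max}(P^{(1)})\,V_{\max}(P^{(2)})\big]^{1/2}.$$

With $z=b/P<1$, differentiation gives

$$\frac{d^2\ln V_{\max}}{d(\ln P)^2}=-\frac{2z\,[(z-b)^2+ab]}{a^2V_{\max}^2}<0,$$

and the first derivative is continuous at $P=b$. Thus $\ln V_{\max}$ is concave in $\ln P$, and

$$\operatorname{tr}\varrho_1\varrho_2\le V_{\max}\Big(\sqrt{P^{(1)}P^{(2)}}\Big).$$

At a given two-photon probability, unequal pulses offer no advantage.

*Coincidence windows.* Consider identical emitters, any pulse or pulse train, and any symmetric rule for accepting pairs of arrival times. Let $C$ be the probability that both photons are emitted and accepted, and let $V$ be the visibility of the accepted events. Equation (E1) gives

$$CV\le2b^2\int_0^\infty I\,(1-bx)\,ds=b\,(2P-P^2)\le b .$$

For comparison, take a long train of the pulses of Appendix B, each with success probability $P\ge b$, and accept all coincidences within one attempt. This approaches $C=P/(2-P)$ and $V=V_{\max}(P)$, so that

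$$CV\to\frac ba\Big[1-\frac{b}{P(2-P)}\Big]\ge\frac{b}{2-b}.$$

At any visibility above $b$, no selection of arrival times can therefore exceed the coincidence probability of this train by more than a factor of $2-b$.
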